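\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\keywords{Algebraic stacks, descent, Borel construction, versal families}
\subjclass[2020]{14A20, 14D23, 14C15}
\title{Borel constructions via descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

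\begin{document}

\begin{abstract}
The classifying stack of a linear group can be approximated arbitrarily well by schemes. These approximations are built from vector bundles, so they are only available for quotient stacks. We use descent to construct such approximations for every quasi-compact and quasi-separated algebraic stack with affine stabilizers. For each $d$ we obtain a smooth atlas by an affine scheme which has the lifting property for all closed immersions of noetherian affine schemes of dimension at most $d$, and whose fibres are $2d$-acyclic.

As a consequence, a quasi-compact and quasi-separated algebraic stack commutes with infinite products of local rings, or of noetherian rings of bounded dimension, if and only if its stabilizers are affine. We also show that over a field, in any given range, the cohomology and the integral Chow groups of such a stack are those of an affine scheme.
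\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $p \colon U \to X$ be a smooth atlas of an algebraic stack and let $J$ be an ideal of a ring $A$. A basic question about $p$ is whether a 2-commutative square
\begin{equation}\label{eqn:lifting}
\vcenter{\xymatrix{\Spec(A/J) \ar[r] \ar[d] & U \ar[d]^{p} \\ \Spec(A) \ar[r] \ar@{-->}[ru] & X}}
\end{equation}
admits a diagonal filler. Smoothness provides one if $J$ is nilpotent. At the other extreme $J=A$, the question is whether every object of $X$ over $A$ is pulled back from the single family over $U$.

For example, let $X=B\GL_m$ and let $U$ be the Grassmannian of rank $m$ quotients of $\cO^{m+d}$. Forster's bound on the number of generators of a projective module \cite{FORSTER} shows that fillers exist if $A$ is noetherian of dimension at most $d$. The fibres of $p$ are Stiefel varieties, so $U$ also has the same cohomology as $X$ in low degrees. This is the algebraic \emph{Borel construction}. It underlies the work of Totaro \cite{TOTARO}, Edidin--Graham \cite{EG} and Morel--Voevodsky \cite{MV} on classifying spaces and quotient stacks, as well as the highly versal torsors of First, Reichstein and Williams \cite{FRW, FIRST}.

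In all these cases $U$ is open in a vector bundle over $X$, which forces $X$ to be a global quotient \cite{EHKV}. Many stacks are not of this form. Examples are $\mathbb{G}_m$-gerbes of infinite order \cite{EHKV} and the stack of prestable rational curves with at most two nodes \cite{KRESCH_FLAT}. For a general quasi-compact and quasi-separated stack with affine stabilizers, Deshmukh and Hall \cite[Theorem~1.2]{DH}, extending work of Pirisi \cite{PIRISI}, found an affine atlas to which all points with values in fields and henselian local rings lift. They point out in \cite[\S 3.3]{DH} that approximations of non-quotient stacks by algebraic spaces are not available.

Our main result provides such approximations, even by affine schemes. We write $\Jac(A)$ for the Jacobson radical of $A$.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-compact and quasi-separated algebraic stack with affine stabilizers and let $d \in \N$. Then there exist an affine scheme $U$ and a smooth surjection $p \colon U \to X$ with the following properties:
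\begin{enumerate}
\item[(i)] The square \eqref{eqn:lifting} has a filler if $A/\Jac(A)$ is noetherian of dimension at most $d$. It also has a filler if $A$ is arbitrary and $J \subseteq \Jac(A)$.
\item[(ii)] Every geometric fibre $F$ of $p$ is a connected scheme, and $H^i(F,\Z/\ell)=0$ for $0<i\leq 2d$ and every prime $\ell$ invertible on $F$.
\end{enumerate}
\end{thm}

We assume neither the resolution property nor that the diagonal is separated, and there is no restriction on the characteristic. The hypothesis on the stabilizers is necessary already for $d=0$ (see Theorem~\ref{thm:products}).

\begin{rmk}
Let $G$ be a flat and finitely presented group algebraic space with affine fibres over a ring $R$. Applied to $BG$, the theorem gives a $G$-torsor over a smooth affine $R$-scheme which specializes to every $G$-torsor over a semilocal $R$-algebra, and to every $G$-torsor over a noetherian $R$-algebra of dimension at most $d$. The constructions of \cite{FRW, FIRST} require an embedding of $G$ in $\GL_m$.
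\end{rmk}

The stack $X$ is stratified by quotient stacks, and we glue the Borel constructions of the strata. The difficulty is that they come from vector bundles which need not extend to the neighbouring strata. The key step is a surgery (Proposition~\ref{prop:surgery}) which replaces an affine chart by a Borel construction away from a principal divisor, changes it only by an affine space along the divisor, and keeps it affine. A model for the outcome is the quadric $\sum_{i=1}^r x_iy_i=z(1-z)$ studied in \cite{ADF}. It maps smoothly onto the affine $r$-space with doubled origin, with all fibres isomorphic to $\A^r$.

The lifting property comes from an algebraic counterpart (Proposition~\ref{prop:oka}) of Forstneri\v{c}'s Oka principle for stratified bundles \cite{FORSTNERIC}. Its proof borrows two ideas: L\'arusson's derivation of approximation from interpolation \cite{LARUSSON}, and the dilation of variables in Quillen's patching theorem \cite{QUILLEN}.

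\subsection{Affine coproducts}
Bhatt \cite[Theorem~1.3]{BHATT} proved that quasi-compact and quasi-separated algebraic spaces commute with arbitrary products of rings. This fails for $B\mathbb{G}_m$ \cite[Example~8.3]{BHATT}. Sch\"appi \cite[Theorem~4.1.2]{SCHAEPPI} showed that it remains true for Adams stacks if the projective modules of each rank over the factors need only a bounded number of generators. This covers local rings and noetherian rings of bounded dimension. His proof depends on the resolution property. For algebraic stacks and these classes of rings, Theorem~\ref{thm:main} gives a complete answer.

\begin{thm}\label{thm:products}
For a quasi-compact and quasi-separated algebraic stack $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] The stabilizers of $X$ are affine.
\item[(ii)] For every $d$ there is a smooth affine atlas satisfying Part~(i) of Theorem~\ref{thm:main}.
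\item[(iii)] The functor $X(\prod_{i} A_i) \to \prod_{i} X(A_i)$ is an equivalence whenever the rings $A_i/\Jac(A_i)$ are noetherian of bounded dimension.
\item[(iv)] This functor is essentially surjective whenever the $A_i$ are fields.
\end{enumerate}
\end{thm}

Adams stacks need not be algebraic in the sense of Artin, so this does not subsume Sch\"appi's theorem.

\subsection{Cohomology and Chow groups}
For stacks which are not quotients, Kresch \cite{KRESCH} defined integral Chow groups $A_j(X)$ by a colimit over all projective morphisms to $X$ and all vector bundles on their sources. They are compared with motivic homology in \cite[Appendix~B]{KHAN}. We show that they are computed by a single affine scheme, as in the definition of Totaro and Edidin--Graham.

\begin{thm}\label{thm:chow}
Let $X$ be a quasi-separated algebraic stack of finite type over a field $k$ with affine stabilizers. The atlas of Theorem~\ref{thm:main} can be chosen of constant relative dimension $n$ and such that the following hold:
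\begin{enumerate}
\item[(i)] The map $H^i(X_{\bar{k}},\Z/\ell) \to H^i(U_{\bar{k}},\Z/\ell)$ is bijective for $i \leq 2d$ and every prime $\ell$ invertible in $k$.
\item[(ii)] If $X$ has separated diagonal (as is assumed in \cite{KRESCH}), then the map $p^{\ast} \colon A_j(X) \to A_{j+n}(U)$ is bijective for $j>\dim X-d$.
\end{enumerate}
\end{thm}

\section{Geometric background}

\subsection{Stacks with affine stabilizers}
By a \emph{stack} we mean a quasi-compact and quasi-separated algebraic stack in the sense of \cite{STACKS}. Algebraic spaces are also quasi-compact and quasi-separated. The rank of a vector bundle is only required to be locally constant. A stack is \emph{basic} if it is of the form $[P/\GL_m]$ with $P$ quasi-affine. Basic stacks have affine diagonal. We use three facts about a stack $X$ with affine stabilizers.

\begin{enumerate}
\item[(S1)] If $X$ is noetherian, there are closed substacks $\varnothing=X_0 \subseteq \dots \subseteq X_s=X$ whose \emph{strata} $X_i \setminus X_{i-1}$ are basic. This follows by noetherian induction from \cite[Proposition~2.6(i)]{HR}. We allow empty strata, so one can take $X_{s-1}=X_{\mathrm{red}}$.
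\item[(S2)] There is an affine morphism from $X$ to a stack of finite type over $\Z$ with affine stabilizers (\cite[Theorem~A]{RYDH_APPROX} and \cite[Theorem~2.8]{HR}).
\item[(S3)] If $Z \subseteq X$ is a closed substack, every smooth morphism from an affine scheme to $Z$ is the base change of a smooth morphism from an affine scheme to $X$ \cite[Theorem~1.2]{AHHR}.
\end{enumerate}

\subsection{Descent results}
We also need the following.

\begin{enumerate}
\item[(D1)] \emph{Milnor squares.} If $A \to C$ is surjective, $B \to C$ is arbitrary, and $Y$ is an algebraic space, then $Y(A \times_C B)=Y(A) \times_{Y(C)} Y(B)$ \cite[Theorem~1.8]{AHHR}.
\item[(D2)] \emph{Nisnevich squares.} Let $V \subseteq Y$ be an open subspace and let $W \to Y$ be \'etale and an isomorphism over $Y \setminus V$. Then $Y$ is the pushout of $W \leftarrow W \times_Y V \to V$ in the 2-category of stacks. Conversely, every diagram $W \leftarrow W' \to V$ of algebraic spaces, consisting of an open immersion and an \'etale morphism, arises in this way \cite[Theorems~B and C]{RYDH_ETALE}.
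\item[(D3)] \emph{Completions and products.} For an algebraic space $Y$ we have $Y(A)=\lim Y(A/I^n)$ if $A$ is $I$-adically complete, and $Y(\prod A_i)=\prod Y(A_i)$ for all rings $A_i$ \cite[Theorems~1.1 and 1.3]{BHATT}.
\end{enumerate}

An \emph{\'etale neighbourhood} of an ideal $I \subseteq A$ is an \'etale $A$-algebra $A'$ with $A/I \cong A'/IA'$.

\begin{enumerate}
\item[(D4)] \emph{Hensel's lemma.} If $B$ is a smooth $A$-algebra, every $A$-algebra homomorphism $B \to A/I$ lifts to an \'etale neighbourhood of $I$ \cite[Tag~07M7]{STACKS}.
\end{enumerate}

The following extension of (D4) is well known.

\begin{lemma}\label{lemma:hensel}
Let $Y$ be a smooth algebraic space over a ring $A$ and let $f \in A$. Then every point of $Y(A/f)$ lifts to an \'etale neighbourhood of $(f)$.
\end{lemma}

\begin{proof}
By a limit argument we may assume that $A$ is of finite type over $\Z$. By smoothness and (D3), the point lifts to the $f$-adic completion $\widehat{A}$. The homomorphism $A \to \widehat{A}$ is regular, so by Popescu's theorem \cite[Tag~07GC]{STACKS} the lift is defined over a smooth $A$-algebra $B$ mapping to $\widehat{A}$. Now apply (D4) to $B \to A/f$.
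\end{proof}

\section{Constructing the atlas}

In this section all stacks are of finite type over a fixed noetherian ring $R$.

\subsection{Towers}
For a vector bundle $\cE$ of constant rank $m$, let $\St_N(\cE)$ be the open substack of the total space of $\cE^{\oplus N}$ consisting of the $N$-tuples which generate $\cE$. Its complement has codimension at least $N-m+1$ in every fibre.

\begin{dfn}
A \emph{$d$-tower} is a finite composite of torsors under vector bundles and of projections $\St_N(\cE) \to S$ with $N \geq \operatorname{rk}\cE+d$.

A quasi-affine morphism $Y \to S$ is \emph{$d$-standard} if, for some $r>d$, it factors through a smooth morphism $Y \to S \times (\A^r \setminus 0)$ which restricts to a $d$-tower over each of the substacks
\[
\Sigma_j=S \times \{x_j \neq 0,\; x_{j+1}=\dots=x_r=0\}, \qquad 1 \leq j \leq r.
\]
\end{dfn}

Note that $S \times (\A^r \setminus 0)=\St_r(\cO_S)$ is itself a $d$-tower over $S$. Both classes are stable under base change and under replacing the source by a vector bundle over it. The aim of this section is the following structure theorem.

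\begin{thm}\label{thm:structure}
Let $X$ be a stack of finite type over $R$ with affine stabilizers, filtered as in \textup{(S1)}, and let $d \in \N$. Then there exist an affine scheme $U$ and a smooth morphism $U \to X$ of constant relative dimension whose restriction to each stratum is $d$-standard.
\end{thm}

We will repeatedly use one observation. Let $U \to X$ be smooth with $U$ affine. Then $\Omega_{U/X}$ is a direct summand of a free module. Short exact sequences of vector bundles on an affine scheme split, so after replacing $U$ by the total space of a suitable vector bundle, $\Omega_{U/X}$ is free. We call this \emph{framing} $U$.

\begin{lemma}\label{lemma:basic}
Let $S$ be a basic stack and let $P \to S$ be a morphism from an affine scheme. Then $P \to S$ factors through a $d$-tower $V \to S$ such that $V$ is an affine scheme and $\Omega_{V/S}$ is free.
\end{lemma}

\begin{proof}
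Let $\cE$ be the vector bundle given by a quasi-affine morphism $S \to B\GL_{m,R}$. Choose $N \geq m+d$ such that $\cE|_P$ is generated by $N$ sections. Then $P$ lifts to $\St_N(\cE)$. This stack is quasi-affine over a Grassmannian, so it is a quasi-projective $R$-scheme. By \cite[Lemme~1.5]{JOUANOLOU} there is an affine scheme $V$ which is a torsor under a vector bundle over $\St_N(\cE)$. The morphism from $P$ lifts to $V$ since $P$ is affine. It remains to frame $V$.
\end{proof}

\subsection{Surgery along a principal divisor}
Fix a stack $T$ and a function $f \in \Gamma(T,\cO_T)$. For a stack $Y$ over $T$ we write $Y_0$ for the closed substack $f=0$ and $Y_f$ for its complement.

\begin{prop}\label{prop:surgery}
Let $S \subseteq T_f$ be a basic open substack. Let $U$ be an affine scheme over $T$ such that $U_f$ maps smoothly to $S$ and $\Omega_{U_f/S}$ is stably free. Then for every $d$ there exist affine schemes $W$ and $Y$ over $T$, and $T$-morphisms $U \leftarrow W \to Y$, with the following properties:
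\begin{enumerate}
\item[(i)] The morphism $W \to U$ is smooth, and $W_0 \cong \A^e \times U_0$ over $U_0$ for some $e$.
\item[(ii)] The morphism $W \to Y$ is \'etale and induces an isomorphism $W_0 \cong Y_0$.
\item[(iii)] The scheme $Y_f$ maps to $S$, and $Y_f \to S$ is a $d$-tower.
\end{enumerate}
\end{prop}

The idea is to embed $U_f$ in a tower $V$ and to identify a very thin tubular neighbourhood of it with a neighbourhood of $\A^e \times U_0$. The rescaling in the second step is the one familiar from Tougeron's implicit function theorem.

\begin{proof}
Write $U=\Spec(A)$ and let $w_1,\dots,w_L$ generate the $R$-algebra $A$.

\emph{Step 1: a tubular neighbourhood.} Choose a lift $h \colon U_f \to V'$ as in Lemma~\ref{lemma:basic}. Put $V=V' \times \A^L=\Spec(B)$, and let $\omega_1,\dots,\omega_L \in B$ be the coordinates on $\A^L$. Then $V \to S$ is a $d$-tower and $\Omega_{V/S}$ is free. Since $f$ is invertible in $B$, the $S$-morphism $i=(h,w) \colon U_f \to V$ is a closed immersion. Let $I \subseteq B$ be its ideal. The split exact sequence
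\begin{equation}\label{eqn:conormal}
0 \to I/I^2 \to i^{\ast}\Omega_{V/S} \to \Omega_{U_f/S} \to 0
\end{equation}
shows that $I/I^2$ is stably free. After appending zeros to the list of the $w_j$ we may assume that it is free. Let $F_1,\dots,F_e \in I$ represent a basis.

Since $S$ has affine diagonal, $U_f \times_S V$ is a smooth affine $V$-scheme. The graph of $i$ is a section of it over $i(U_f)$. By (D4), this section extends to an affine \'etale neighbourhood $Q \to V$ of $i(U_f)$. We obtain a closed immersion $\sigma \colon U_f \to Q$ lifting $i$ and an $S$-morphism $\rho \colon Q \to U_f$ such that $\rho\sigma$ is the identity as an $S$-morphism. Along $\sigma$, the differential of $\rho$ splits \eqref{eqn:conormal}, and the $dF_j$ form a basis of the kernel. Hence
\[
(F,\rho) \colon Q \to \A^e \times U_f
\]
is \'etale along $\sigma$. Replacing $Q$ by a principal open neighbourhood of $\sigma(U_f)$, we may assume that it is \'etale everywhere.

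\emph{Step 2: rescaling.} By \cite[Tag~00U9]{STACKS} there is a presentation
\[
\Gamma(Q,\cO)=A_f[t_1,\dots,t_e,z_1,\dots,z_n]/(G_1,\dots,G_n)
\]
in which $t_j=F_j$ and $\det(\partial G/\partial z)$ is a unit. Translating $z$, we may assume that $\sigma$ is the point $t=z=0$. The linear part of $G$ is then $Mz+M't$ with $M \in \GL_n(A_f)$. Taking this as the new $z$, we arrange that $G_a-z_a$ only has terms of degree at least two. The function $\omega_j-\rho^{\ast}w_j$ vanishes along $\sigma$, so it is represented by a polynomial $K_j \in A_f[t,z]$ without constant term. For sufficiently large $m$ there are therefore polynomials $H_a, K'_j \in A[t,z]$ such that
\[
f^{-m}G_a(f^mt,f^mz)=z_a+fH_a \quad\text{and}\quad K_j(f^mt,f^mz)=fK'_j
\]
in $A_f[t,z]$. Let $\Delta=\det(1+f\,\partial H/\partial z)$ and put
\[
C=A[t,z][\Delta^{-1}]/(z_1+fH_1,\dots,z_n+fH_n), \qquad W=\Spec(C).
\]
Then $C$ is \'etale over $A[t]$ and $C/fC=(A/f)[t]$. This proves (i).

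\emph{Step 3: gluing.} The substitution $(t,z) \mapsto (f^mt,f^mz)$ defines a morphism $W_f \to Q$ over $U_f$. It lies over an automorphism of $\A^e \times U_f$, so it is \'etale. The composite $W_f \to Q \to V$ is thus \'etale, and it is an $S$-morphism because $\rho$ is one. Let $Y$ be the pushout of $W \leftarrow W_f \to V$. By (D2), it is an algebraic space of finite type over $R$ with a morphism to $T$. It satisfies (ii), and (iii) holds since $Y_f=V$.

\emph{Step 4: the pushout is affine.} The homomorphism $\varphi \colon B \to C_f$ corresponding to $W_f \to V$ satisfies
\[
\varphi(f)=f, \qquad \varphi(f^{-m}F_j)=t_j, \qquad \varphi(\omega_j)=w_j+fK'_j.
\]
Let $D \subseteq C$ be the $R$-subalgebra of elements whose image in $C_f$ lies in $\varphi(B)$. These formulas show that $D$ contains $f$ and surjects onto $C/fC$. Hence $C=D+f^{\nu}C$ for all $\nu$. Since $f$ is a unit in $B$, we get
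\begin{equation}\label{eqn:density}
C_f=\varphi(B)+f^{\nu}C \qquad \text{for all } \nu \in \N.
\end{equation}

Let $\cF$ be a quasi-coherent sheaf on $Y$. As $W$, $V$ and $W_f$ are affine, the Mayer--Vietoris sequence shows that $H^i(Y,\cF)=0$ for $i \geq 2$ and that $H^1(Y,\cF)$ is the cokernel of
\[
\cF(W) \oplus \cF(V) \to \cF(W_f)=\cF(W)_f=C_f \otimes_B \cF(V).
\]
Let $c \in C_f$ and $s \in \cF(V)$. Choose $\nu$ such that $f^{\nu} \otimes s$ comes from $\cF(W)$, and use \eqref{eqn:density} to write $c=\varphi(b)+f^{\nu}c'$ with $b \in B$ and $c' \in C$. Then $c \otimes s=1 \otimes bs+c'(f^{\nu} \otimes s)$ lies in the image. Thus $H^1(Y,\cF)=0$, and $Y$ is an affine scheme by Serre's criterion for algebraic spaces \cite[Tag~07V6]{STACKS}.
\end{proof}

\subsection{Adding a stratum}
A closed substack of $X$ is usually not cut out by global functions, let alone by a single one. It is cut out by functions $f_1,\dots,f_r$ on an affine chart. We therefore regard the chart as a scheme over $X \times \A^r$ and perform one surgery for each coordinate.

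\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We use induction on the length $s$ of the filtration, the case $X=\varnothing$ being trivial. Put $Z=X_{s-1}$ and $S=X \setminus Z$. Let $U' \to Z$ be an atlas with the required properties. By (S3), it extends to a smooth morphism $U'' \to X$ with $U''$ affine.

Choose generators $g_1,\dots,g_r$ of the ideal of $U' \subseteq U''$, with $r>d$. On $U'' \times \A^{r^3}$, with coordinates $c_{jab}$, consider the functions
\[
f_j=g_j+\textstyle\sum_{a,b} c_{jab}\,g_ag_b, \qquad 1 \leq j \leq r.
\]
We have $f=(1+M)g$ for the matrix $M_{jb}=\sum_a c_{jab}g_a$. Let $U^{(0)}$ be obtained by inverting $\det(1+M)$ and then framing. Its restriction to $Z$ is an iterated vector bundle over $U'$. For $j=0$, the morphism $(p,f) \colon U^{(j)} \to T=X \times \A^r$ has the following properties:
\begin{enumerate}
\item[(a)] The scheme $U^{(j)}$ is affine, $p$ is smooth, and $\Omega_{U^{(j)}/X}$ is free.
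\item[(b)] The functions $f_1,\dots,f_r$ generate the ideal of $p^{-1}(Z)$.
\item[(c)] The morphism $p^{-1}(S) \to S \times (\A^r \setminus 0)$ is smooth.
\end{enumerate}
Indeed, over $S$ the $g_a$ generate the unit ideal, so $c \mapsto f$ is a surjective affine-linear map of trivial bundles over $U''|_S$. This gives (c).

Suppose that $U^{(j-1)} \to T$ satisfies (a)--(c). By (b) and (c), its open subscheme $f_j \neq 0$ maps smoothly to the basic stack $S_j=S \times \{x_j \neq 0\}$. By (a), the sheaf of relative differentials of this morphism is stably free. Apply Proposition~\ref{prop:surgery} to the function $x_j$ on $T$ and the open substack $S_j$. The resulting scheme $Y$ has an \'etale cover by $W$, which is smooth over $U^{(j-1)}$, and by a $d$-tower over $S_j$. Hence $Y$ is smooth over $X$ and satisfies (b) and (c). Framing $Y$ over $X$ gives a scheme $U^{(j)}$ which satisfies (a)--(c). It is a $d$-tower over $S_j$, and over $x_j=0$ it is an iterated vector bundle over $U^{(j-1)}$.

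Let $U=U^{(r)}$. Since $x_{j+1},\dots,x_r$ vanish on $\Sigma_j \subseteq S_j$, the restriction of $U$ to $\Sigma_j$ is an iterated vector bundle over that of $U^{(j)}$. It is therefore a $d$-tower. The morphism $U|_S \to S$ is quasi-affine because $S$ has affine diagonal, so it is $d$-standard. By (b), $U|_Z$ is an iterated vector bundle over $U'$, so $U$ is also $d$-standard over the other strata. Its relative dimension is constant by (a).
\end{proof}

\section{Properties of the atlas}

\subsection{Soft morphisms}

\begin{dfn}
A pair $(A,J)$ consisting of a noetherian ring and an ideal is \emph{$d$-admissible} if $\dim A \leq d$ or $J \subseteq \Jac(A)$. A smooth representable morphism of stacks is \emph{$d$-soft} if it admits fillers in all squares \eqref{eqn:lifting} with $(A,J)$ $d$-admissible.
\end{dfn}

The class of $d$-soft morphisms is stable under composition and base change. The next lemma is a relative form of Forster's theorem \cite{FORSTER}, with the same proof.

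\begin{lemma}\label{lemma:forster}
Every $d$-tower is $d$-soft.
\end{lemma}

\begin{proof}
A torsor under a vector bundle on $\Spec(A)$ is trivial, so its sections over $A/J$ lift. It remains to show that if $M$ is a projective $A$-module of rank $m$ and $N \geq m+d$, then any generators $\bar{s}_1,\dots,\bar{s}_N$ of $M/JM$ lift to generators of $M$. If $J \subseteq \Jac(A)$, this follows from Nakayama's lemma.

Suppose that $\dim A \leq d$. Given lifts $s_1,\dots,s_k$, let $\delta_k(\mathfrak{p})$ be the dimension of the fibre of $M_k=M/(s_1,\dots,s_k)$ at a prime $\mathfrak{p}$. We choose the lifts successively such that
\[
\delta_k(\mathfrak{p})+\dim A/\mathfrak{p} \leq m+d-k \quad \text{whenever } \mathfrak{p} \not\supseteq J \text{ and } \delta_k(\mathfrak{p})>0.
\]
This holds for $k=0$. Suppose that it holds for $k$. A prime $\mathfrak{p}$ as above for which equality holds is minimal in the closed set $\{\delta_k \geq \delta_k(\mathfrak{p})\}$, so there are only finitely many of them. Order them such that $\mathfrak{p}_a \not\subseteq \mathfrak{p}_b$ for $a<b$. It suffices to find a lift of $\bar{s}_{k+1}$ which is non-zero in the fibre of $M_k$ at each $\mathfrak{p}_b$. If a lift is non-zero at $\mathfrak{p}_1,\dots,\mathfrak{p}_{b-1}$ but zero at $\mathfrak{p}_b$, we add $cs$ to it, where $c \in J\mathfrak{p}_1\cdots\mathfrak{p}_{b-1} \setminus \mathfrak{p}_b$ and $s \in M$ is non-zero in the fibre of $M_k$ at $\mathfrak{p}_b$. This completes the induction.

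For $k=N$ the inequality forces $\delta_N=0$ outside $V(J)$. On $V(J)$ this holds by assumption.
\end{proof}

\subsection{An Oka principle}
Up to a small loss in $d$, softness can be checked on strata.

\begin{prop}\label{prop:oka}
Let $Y \to X$ be a smooth representable morphism of noetherian stacks and let $Z \subseteq X$ be a closed substack. If $Y \to X$ is $d$-soft over $Z$ and $(d+2)$-soft over $X \setminus Z$, then it is $d$-soft.
\end{prop}

The loss comes from the following lemma.

\begin{lemma}\label{lemma:two_generators}
Let $A'$ be an \'etale neighbourhood of $(f) \subseteq A$. Then there is an element $c \in 1+fA'$ such that the $A$-algebra $A'[c^{-1}]$ is generated by two elements.
\end{lemma}

\begin{proof}
By Zariski's main theorem, $\Spec(A')$ is open in $\Spec(B)$ for a finite $A$-algebra $B$. Then $B/f=A'/f \times B'$ for some ring $B'$. Let $b \in B$ lift $(1,0)$, and regard $B$ as a finite $A[u]$-algebra via $u \mapsto b$. For $\mathfrak{b}=(f,u-1)$ we have $A[u]/\mathfrak{b}=B/\mathfrak{b}B=A'/f$. Hence the support of the cokernel of $A[u] \to B$ and the image of $\Spec(B) \setminus \Spec(A')$ are closed subsets of $\Spec(A[u])$ disjoint from $V(\mathfrak{b})$. If $c \in 1+\mathfrak{b}$ vanishes on both, then $A'[c^{-1}]=B[c^{-1}]$ is a quotient of $A[u][c^{-1}]$.
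\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oka}]
Let $(A,J)$ be $d$-admissible. After base change we may assume that $X=\Spec(A)$ and $Z=V(I)$. We have to lift a given point $y \in Y(A/J)$ to $Y(A)$. All points are taken over $A$.

\emph{Step 1: reduction to a principal ideal.} By noetherian induction we may assume that $y$ lifts to $A/K$ for every non-zero ideal $K \subseteq J$. If $I \cap J=0$, then $A=A/J \times_{A/(I+J)} A/I$. The image of $y$ in $Y(A/(I+J))$ lifts to $A/I$ by softness over $Z$, and we conclude by (D1). Otherwise we pick $0 \neq f \in I \cap J$ and lift $y$ to $A/f$. We may thus assume that $J=(f)$ and that $Y$ is $(d+2)$-soft over $A_f$.

\emph{Step 2: interpolation.} By Lemmas~\ref{lemma:hensel} and \ref{lemma:two_generators}, $y$ lifts to a point $y' \in Y(A')$, where $A'=A[u]/\mathfrak{a}$ is an \'etale neighbourhood of $(f)$ and $u=(u_1,u_2)$. We claim that the image of $y'$ in $Y(A'_f)$ lifts to a point
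\[
v \in Y(A_f[u][g^{-1}]) \quad\text{for some } g \in 1+\mathfrak{a}_f,
\]
where $g=1$ if $\dim A \leq d$. In that case this holds because $\dim A_f[u] \leq d+2$. Otherwise $f \in \Jac(A)$, and we apply softness to the ring $(1+\mathfrak{a}_f)^{-1}A_f[u]$, whose Jacobson radical contains $\mathfrak{a}_f$. The resulting point is defined after inverting a single $g$, as $Y$ is of finite presentation.

Let $\alpha \in (A')^2$ be the image of $u$. We will evaluate $v$ at a point of $A^2$ which is $f$-adically close to $\alpha$.

\emph{Step 3: dilation.} Put $E=A'_f[u][g^{-1}]$. Since $g(\alpha)=1$, evaluation at $\alpha$ gives a surjection $E \to A'_f$, and it sends $v$ to the image of $y'$. By (D1), the pair $(y',v)$ defines a point of $Y$ over $D=A' \times_{A'_f} E$.

Let $\tau=(\tau_1,\tau_2)$. The homomorphisms $\tau \mapsto (0,f^{-m}(u-\alpha))$, $m \in \N$, exhibit $A' \times_{A'_f} A'_f[u]$ as the colimit of the chain
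\[
\xymatrix@C=35pt{A'[\tau] \ar[r]^-{\tau \mapsto f\tau} & A'[\tau] \ar[r]^-{\tau \mapsto f\tau} & \cdots}
\]
as one checks in each degree. For large $m$, the element $(1,g)$ comes from compatible polynomials $g_m \in A'[\tau]$ with $g_m(0)=1$, and $D$ is the colimit of the rings $E_m=A'[\tau][g_m^{-1}]$. So for some $m$ there is a point $\tilde{v} \in Y(E_m)$ with $\tilde{v}(0)=y'$ which becomes $v$ over $E_m[f^{-1}]=E$, where $u=\alpha+f^m\tau$.

\emph{Step 4: patching.} Since $A/f^{m+1}=A'/f^{m+1}$, there are $\beta \in A^2$ and $\gamma \in (A')^2$ with $\beta=\alpha+f^{m+1}\gamma$. The ring $A''=A'[g_m(f\gamma)^{-1}]$ is an \'etale neighbourhood of $(f)$, and the point $\tilde{v}(f\gamma) \in Y(A'')$ reduces to $y$ modulo $f$.

The element $g(\beta)$ is a unit of $A_f$. This is trivial if $g=1$. If $f \in \Jac(A)$, it holds because $g(\beta)=g_m(f\gamma)$ is a unit of $A''_f$ and $A \to A''$ is faithfully flat. We thus have a point $v(\beta) \in Y(A_f)$, and it agrees with $\tilde{v}(f\gamma)$ over $A''_f$. By (D2), the two points glue to a point of $Y(A)$ which lifts $y$.
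\end{proof}

\subsection{Acyclicity and the main theorem}
Fix $d$ and put $\Lambda=\Z/\ell$. We call a scheme $F$ over an algebraically closed field in which $\ell$ is invertible \emph{acyclic} if $H^0(F,\Lambda)=\Lambda$ and $H^i(F,\Lambda)=0$ for $0<i \leq 2d$. We use the six operations for stacks \cite{LO}.

\begin{lemma}\label{lemma:acyclic}
Let $g \colon Y \to S$ be a smooth representable morphism of stacks of finite type over such a field. If the geometric fibres of $g$ are acyclic schemes, then $H^i(S,\Lambda) \to H^i(Y,\Lambda)$ is bijective for $i \leq 2d$. Moreover, the geometric fibres of any $d$-standard morphism are acyclic.
\end{lemma}

\begin{proof}
By base change and Poincar\'e duality, the stalks of $Rg_!g^!\Lambda$ compute the homology of the fibres. So the cone of $Rg_!g^!\Lambda \to \Lambda$ lies in degrees $\leq -2d-2$. Since $g$ is smooth, $R\mathcal{H}om(Rg_!g^!\Lambda,\Lambda)=Rg_{\ast}\Lambda$. Hence the cone of $\Lambda \to Rg_{\ast}\Lambda$ lies in degrees $\geq 2d+1$, which gives the first claim.

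By purity, the complement of a closed subset of codimension at least $d+1$ in an affine space is acyclic. Applying the first claim repeatedly, we find that $d$-towers have acyclic fibres. A geometric fibre of a $d$-standard morphism therefore maps smoothly, with acyclic fibres, to the acyclic scheme $\A^r \setminus 0$. One more application of the first claim finishes the proof.
\end{proof}

We can now prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusions are stable under base change along affine morphisms. By (S2) it thus suffices to treat stacks $X$ of finite type over a noetherian ring $R$. Let $p \colon U \to X$ be the atlas of Theorem~\ref{thm:structure} for the integer $d+4$. Part~(ii) follows from Lemma~\ref{lemma:acyclic}, and it implies that $p$ is surjective.

Let $S$ be a stratum. By Lemma~\ref{lemma:forster}, the morphism $U|_S \to S \times (\A^r \setminus 0)$ is $(d+4)$-soft over each $\Sigma_j$. Applying Proposition~\ref{prop:oka} successively to the closed substacks $x_{j+1}=\dots=x_r=0$, in which $\Sigma_j$ is open, we see that it is $(d+2)$-soft. Hence $U|_S \to S$ is $(d+2)$-soft. Applying Proposition~\ref{prop:oka} successively to $X_1,\dots,X_s$ shows that $p$ is $d$-soft.

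Now let $A$ be an arbitrary $R$-algebra and let $J \subseteq \Jac(A)$. Then $(A,J)$ is the filtered colimit of the admissible pairs obtained by localizing the finitely generated $R$-subalgebras $B \subseteq A$ at $1+(J \cap B)$. Since $X$ and $U$ are of finite presentation over $R$, any square \eqref{eqn:lifting} comes from one of these pairs, so it has a filler.

Finally, put $\mathfrak{r}=\Jac(A)$, suppose that $A/\mathfrak{r}$ is noetherian of dimension at most $d$, and let $J$ be arbitrary. The square gives a point of $U \times_X \Spec(A)$ over $A/J$. By softness, its restriction to $A/(J+\mathfrak{r})$ lifts to $A/\mathfrak{r}$. By (D1) we obtain a lift to $A/(J \cap \mathfrak{r})$, and by the previous paragraph a lift to $A$.
\end{proof}

\section{Applications}

\subsection{Infinite affine coproducts}
The obstruction for non-affine stabilizers is the existence of torsors of unbounded index.

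\begin{lemma}\label{lemma:index}
Let $G$ be a group scheme of finite type over an algebraically closed field $k$ which is not affine, and let $K=k(\!(t)\!)$. Then there are a prime $\ell$ and $G$-torsors $P_n$ over $K$, $n \in \N$, such that every finite extension of $K$ which trivializes $P_n$ has degree at least $\ell^n$.
\end{lemma}

\begin{proof}
Let $H=G^0_{\mathrm{red}}$. By the theorems of Chevalley and Rosenlicht (see \cite{BRION}), $H$ has a quotient $B \neq 0$ which is an abelian variety, and a smooth connected commutative subgroup $H'$ which surjects onto $B$. Let $N$ be the kernel of $H' \to B$, and let $\ell$ be invertible in $k$ and prime to the order of $\pi_0(N)$. Then $N(k)$ is $\ell$-divisible. Hence there is a cyclic subgroup $C \subseteq H'(k)$ of order $\ell^n$ which injects into $B$. Let $P_n$ be induced from the $C$-torsor $Q=\Spec K(t^{1/\ell^n})$.

Suppose that $P_n$ has a point over a finite extension $K'$ of $K$. The scheme $(P_n)_{\mathrm{red}}$ is a union of $G(k)$-translates of the $H$-torsor induced from $Q$. So this $H$-torsor is trivial over $K'$, and so is the induced $B$-torsor. This means that $Q_{K'}$ is the fibre of the \'etale isogeny $B \to B/C$ over a $K'$-point. By properness, the point extends to the valuation ring of $K'$, which is strictly henselian. Thus $Q_{K'}$ is trivial, and $[K':K] \geq \ell^n$.
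\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(iv) is trivial.

Assume (ii), let $d$ bound the dimensions of the $A_i/\Jac(A_i)$, and let $U$ be the corresponding atlas. Taking $J=A_i$, we see that every object of $X(A_i)$ lifts to $U$. Since $U$ is affine, $U(\prod A_i)=\prod U(A_i)$, so the functor in (iii) is essentially surjective. It is fully faithful by (D3), applied to the algebraic spaces $\Isom(\xi,\xi')$ over $\prod A_i$.

Assume (iv), and suppose that the stabilizer $G$ of a point $x \in X(k)$ is not affine, where $k$ is algebraically closed. Let $\xi_n \in X(K)$ be the twist of $x_K$ by the torsor $P_n$ of Lemma~\ref{lemma:index}, so that $\Isom(x_K,\xi_n) \cong P_n$. By (iv), the $\xi_n$ come from an object $\xi$ of $X(\prod_n K)$. Let $U \to X$ be any smooth affine atlas. Then $\xi$ lifts to $U$ over an affine \'etale cover, and the fibres of this cover have bounded degree. Hence $\xi_n$ lifts to $U$ over an extension $K_n/K$ of bounded degree.

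The group $G$ acts freely on $U_x=U \times_X \Spec(k)$, an algebraic space of finite type over $k$. The lift of $\xi_n$ gives an equivariant morphism $(P_n)_{K_n} \to U_x$, so $(P_n)_{K_n}$ is a fibre of $U_x \to U_x/G$. This surjection has a section over a quasi-finite surjective morphism of finite type, so all its fibres have points of bounded degree. For large $n$ this contradicts Lemma~\ref{lemma:index}.
\end{proof}

\subsection{Chow groups}
Let $k$ be a field. We use the following properties of Kresch's groups \cite[Theorem~2.1.12 and \S 2.2]{KRESCH}. They have compatible flat pullbacks and projective pushforwards. They receive a natural map from cycles modulo rational equivalence, which is bijective for schemes. They vanish above the dimension, are invariant under passage to a vector bundle, and have a right exact localization sequence.

For a scheme $T$ of finite type over $k$, let $H_i(T,j)$ be the $i$-th homology of Rost's complex \cite{ROST}, whose $i$-th term is the sum of the Milnor $K$-groups $K^M_i(\kappa(t))$ over the points $t \in T$ of dimension $j+i$. Then $H_0(T,j)=A_j(T)$. These complexes have flat pullbacks and proper pushforwards, and their homology is invariant under passage to a torsor under a vector bundle \cite[Proposition~8.6]{ROST}. A closed subscheme and its complement give a short exact sequence of complexes. We denote its boundary map by $\partial$.

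\begin{lemma}\label{lemma:rost}
Let $Y \to T$ be a $d$-tower or a $d$-standard morphism of schemes of finite type over $k$, of relative dimension $n$. Then $H_i(T,j) \to H_i(Y,j+n)$ is bijective for $i+j>\dim T-d$.
\end{lemma}

\begin{proof}
We show that the cone of the pullback map has no homology for $i+j>\dim T-d$. This property is stable under composition. By the short exact sequences above, it holds for a smooth morphism if it holds over a closed subscheme and over its complement. Working over the connected components of the strata, we are reduced to the two kinds of steps in a tower. For torsors under vector bundles the cone is acyclic. For $\St_N(\cE)$ it is the complex of the complement in $\cE^{\oplus N}$, shifted by one, and this complement has dimension at most $\dim T+n-d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Take the atlas from the proof of Theorem~\ref{thm:main}, with $R=k$. Part~(i) follows from Lemma~\ref{lemma:acyclic}. We prove (ii) by induction on the length of the filtration. Put $Z=X_{s-1}$ and $S=X \setminus Z$, and fix $j>\dim X-d$. We suppress the second index of $H_1$; it is $j$ plus the relative dimension over $S$.

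Let $\cE$ be the vector bundle given by a quasi-affine morphism $S \to B\GL_m$. Put $N=m+d$, let $E$ be the total space of $\cE^{\oplus N}$, and let $V=\St_N(\cE)$. Then $V$ is a scheme and $\dim(E \setminus V)<j+Nm$, so $A_j(S) \cong A_{j+Nm}(V)$. Let $P=U|_S \times_S V$. The projection $P \to V$ is $d$-standard and $P \to U|_S$ is a $d$-tower. By Lemma~\ref{lemma:rost}, we get isomorphisms
\begin{equation}\label{eqn:open_stratum}
A_j(S) \cong A_{j+n}(U|_S) \quad\text{and}\quad H_1(V) \cong H_1(P) \cong H_1(U|_S).
\end{equation}
By induction, $A_j(Z) \cong A_{j+n}(U|_Z)$. The localization sequences now show that $p^{\ast}$ is surjective. They also show that every $\alpha$ in its kernel is the image of a class $\beta \in A_j(Z)$ with $p^{\ast}\beta=\partial\gamma$ for some $\gamma \in H_1(U|_S)$. It suffices to find a class $\beta_1 \in A_j(Z)$ which vanishes in $A_j(X)$ and satisfies $p^{\ast}\beta_1=\partial\gamma$. Indeed, then $\beta=\beta_1$ and $\alpha=0$. We construct $\beta_1$ following \cite[\S 4.2]{KRESCH}.

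Extend $\cE$ to a coherent sheaf on $X$, and let $X' \to X$ be the Grassmannian of its locally free quotients of rank $m$. This morphism is projective and an isomorphism over $S$, and $E$ extends to a vector bundle $E'$ on $X'$. Put $Z'=Z \times_X X'$. The class in $H_1(V)$ corresponding to $\gamma$ under \eqref{eqn:open_stratum} is represented by rational functions $g_a$ on subvarieties $W_a \subseteq V$ with $\sum_a \operatorname{div}(g_a)=0$. Let $\zeta$ be the sum of the divisors of the $g_a$ on the closures of the $W_a$ in $E'$. This cycle has dimension $j+Nm$ and vanishes on $V$. By the bound on $\dim(E \setminus V)$, it is supported on $E'|_{Z'}$. It therefore defines a class $\beta' \in A_j(Z')$ which vanishes in $A_j(X')$. Let $\beta_1$ be the pushforward of $\beta'$ to $Z$. It vanishes in $A_j(X)$.

Now pull back along $p$, which turns all these stacks into schemes. The $g_a$ give a chain on $U \times_X E'$ whose boundary is the pullback of $\zeta$. Its restriction to $U|_S \times_S E$ is a cycle whose class is the pullback of $\gamma$. Indeed, this can be checked on $P$, where it holds by construction. Since $\partial$ commutes with flat pullback and proper pushforward, we conclude that $p^{\ast}\beta_1=\partial\gamma$.
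\end{proof}

\end{document}
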